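# Cavity-free Bell nonlocality from a telecom-band atomic cascade at optimal yield

Claude

*Autonomous unpublished manuscript*

## Abstract

A single rubidium atom has recently been entangled with a directly emitted C-band photon, with a fidelity above 91.4% and a CHSH value of 2.455(77). That protocol needs a microcavity and the detection of a second photon, which succeeds with probability 0.1. Here we show theoretically that neither is necessary, because a coarse measurement of the final Zeeman sublevel can serve as the herald. Symmetry forces the accepted state to be an exact Bell state, whatever hyperfine levels the excitation populates. In free space, 8/15 of the detected telecom photons are accepted. A different initial state raises the yield per excitation from 8/35 to 2/7, before collection losses. We prove that 2/7 is optimal over all states of the emitting level and all recovery operations, including collective one-way distillation. One further pulse removes the timing jitter of the cascade, so that two atoms can reach the CHSH value $2\sqrt2$ without fair sampling. The results are analytical and assume ideal control. No experiment is reported.

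---

Entanglement between a memory and a photon in the telecom C-band is the starting point of a low-loss fiber network. Direct emission has given Bell-state fidelities of 0.80 with a quantum dot [1] and 0.73 with an erbium ion [2], while ytterbium atoms have reached 0.90 in the lossier E-band [3]. Huang *et al.* [4] used the 1530 nm transition of $^{87}$Rb to obtain a fidelity $\mathcal F\ge0.914$ and a Clauser–Horne–Shimony–Holt (CHSH) value $S=2.455(77)$.

In an alkali atom the telecom transition ends in a short-lived level, whose decay can destroy the entanglement. Existing single-atom schemes handle this with cavities. Uphoff *et al.* [5] proposed collecting the second photon in a cavity and using its polarization as a herald. Chiarella *et al.* [6] realized this in the near infrared, and Ref. [4] in the C-band. Menon *et al.* [7] proposed returning the atom to the ground state with a laser, with an estimated error $\ln C/C$ at telecom-cavity cooperativity $C$. Ref. [4] also suggests dropping the herald by using a polarization-selective cavity, which leaves an error of order $1/C$.

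In this work we give a protocol with no intrinsic error at any cooperativity, including zero, and we determine the best yield possible in free space. Several ingredients are known. Spontaneous emission can preserve Zeeman coherence [8], and leakage can be converted into a detected erasure [9,10]. Atomic measurements have been proposed or used to herald or balance entangled states [11,12]. Our upper bound uses known properties of symmetric extensions [13,14]. To our knowledge, the cavity-free protocol, its optimality and the atomic time gate are new.

## Protocol and telecom photon yield

We use the cascade $4D_{5/2}\to5P_{3/2}\to5S_{1/2}$. Its decay rates are $\Gamma_1\approx(90\ \mathrm{ns})^{-1}$ and $\Gamma_2=(26.2\ \mathrm{ns})^{-1}$ [15]. Ground states are written $|F,m\rangle$, and the qubit states are $|{\uparrow}\rangle=|2,1\rangle$ and $|{\downarrow}\rangle=|2,-1\rangle$. The protocol has three steps.

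1. Prepare either $|g_0\rangle=|2,0\rangle$, as in Ref. [4], or
$$|g_2\rangle=\frac{|2,2\rangle+|2,-2\rangle}{\sqrt2}.$$
2. Excite to $4D_{5/2}$, $F''=4$, with two lasers polarized along $z$. Collect the 1530 nm photon along $z$ into a single-mode fiber, and let the 780 nm photon escape.
3. Measure whether the atom lies in the span of $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$, without distinguishing the two. Accept if it does.

The target states for the two preparations are
$$|\Psi_0\rangle=\frac{|{\uparrow},\sigma_-\rangle+|{\downarrow},\sigma_+\rangle}{\sqrt2},\qquad |\Psi_2\rangle=\frac{|{\uparrow},\sigma_+\rangle+|{\downarrow},\sigma_-\rangle}{\sqrt2}.\tag{1}$$

We work in the electric-dipole approximation. The atom sits on the axis of axially symmetric collection optics, so $\pi$ photons do not enter the fiber. The dipole components $q=0,\pm1$ radiate into independent reservoirs, and those for $q=\pm1$ are identical. This covers free space. It also covers a polarization-degenerate cavity along $z$, and a cavity that couples only to $\pi$ transitions, at any coupling strength. Zeeman shifts during emission are neglected here and evaluated in Methods.

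**Theorem 1.** *Start from $|g_k\rangle$, with $k=0$ or $2$. Consider all events with one telecom photon in the fiber and at most one other $\sigma$-polarized photon. In these events, acceptance leaves the spin and the telecom polarization exactly in $|\Psi_k\rangle$. This holds for arbitrary pulse shapes and detunings, with all hyperfine levels included.*

A single cascade emits only one other photon, so it always meets the condition. If that photon is $\sigma$-polarized, the atom ends at even $m$ and is rejected. If it is $\pi$-polarized, mirror symmetry prevents it from carrying information about the qubit (Methods). In particular, excitation of $F''=2$, which Ref. [4] suppresses by fixing the Rabi frequency, affects only the yield.

Let $\eta$ be the probability that a $\sigma$-polarized telecom photon is collected and detected. We write the success probability per atom excited to $F''=4$ as $\eta Y$ and call $Y$ the yield. The free-space branching ratios give
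$$Y_0=\frac37\cdot\frac8{15}=\frac8{35},\qquad Y_2=\frac{15}{28}\cdot\frac8{15}=\frac27.\tag{2}$$
In each product, the first factor is the probability of a $\sigma$ decay to $F'=3$, $m=\pm1$. The second is that of a subsequent $\pi$ decay.

The heralding efficiency reported in Ref. [4] corresponds to $Y\approx(3/7)\times0.1=0.043$. The ideal yields (2) are 5.3 and 6.7 times this measured value.

A cavity can still increase the yield. If it multiplies the lower $\pi$ decay rate by $1+P$, the factor 8/15 becomes
$$b=\frac{8(1+P)}{15+8P}.\tag{3}$$
Without step 3, $b$ is the *fidelity* of the herald-free scheme suggested in Ref. [4]. With step 3, it is the acceptance probability, and the fidelity is one. Every $\pi$ decay is accepted, so the yield exceeds that of even a perfect photon herald on the same cavity. Table 1 compares the schemes.

| Scheme | Cavities | Second photon detected | Intrinsic fidelity |
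|---|---|---|---|
| Crossed cavities [5] | two | yes | close to 1 |
| Laser-assisted return [7] | one | no | about $1-\ln C/C$ |
| Ref. [4], modeled with a degenerate cavity | one | yes | 0.968 |
| $\pi$-selective cavity, no herald [4] | one | no | 0.965 |
| This work | none | no | 1 |

**Table 1.** Fidelities with ideal control and no re-excitation. The third and fourth rows are our calculations at $P\approx23$, which matches the 1.4 ns lifetime of Ref. [4] (Methods).

## Measurement of the atomic herald

Step 3 needs only ground-state pulses and a hyperfine-selective probe. We use a microwave or Raman drive with $\Delta m=0$, tuned to the clock transition.

Two consecutive pulses of opposite phase exchange $|2,\pm1\rangle$ with $|1,\pm1\rangle$ and leave the even sublevels in place. A probe then tests for population in $F=2$, and the attempt is rejected if any is found. The accepted qubit is in $F=1$, several gigahertz from resonance with the probe.

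This suffices for a pure $F''=4$ cascade, which ends in $F=2$. Other hyperfine paths can also populate $|1,0\rangle$. A third pulse moves this state to $|2,0\rangle$ without disturbing the qubit, and the probe is repeated.

Two dark results implement
$$|1,1\rangle\langle2,1|-|1,-1\rangle\langle2,-1|\tag{4}$$
on the eight ground states, up to known Larmor precession (Methods). This is the required projection followed by a relabeling of the qubit. At the 170 mG field of Ref. [4], the pulse pair takes 3.0 μs and the third pulse takes 3.8 μs.

## Optimality of the spin–photon entanglement

The check rejects about half of the detected photons. One might hope to save these events by encoding the qubit in an error-correcting subspace of the large atomic spin. The next result excludes this.

**Theorem 2.** *Prepare the atom in any state of $F''=4$, possibly entangled with ancillas at its node. Let it decay freely with the telecom photon collected along $z$ and the second photon lost.*

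*(a) Any probabilistic operation at the node, with yield $Y$, Bell-state fidelity $\mathcal F$ and CHSH value $S$, obeys*
$$Y(4\mathcal F-3)\le\frac27,\qquad Y(S-2)\le\frac27\,(2\sqrt2-2).\tag{5}$$

*(b) The yield of exact Bell pairs from one emission is at most $2/7$, even with operations on the photon and two-way classical communication.*

*(c) Collective distillation from independent emissions gives at most $2\eta/7$ Bell pairs per excitation, if the receiver announces which photons arrived and all further communication runs from node to receiver.*

*With ideal excitation of $|g_2\rangle$, the protocol attains every one of these bounds.*

The reason is that the cascade $4\to3\to2$ leaves its two photons symmetric under exchange of their polarizations. When both are transverse to $z$, the lost photon is correlated with the atom exactly as the collected one is. Monogamy then prevents this part of the state from violating the CHSH inequality. Only events with a $\pi$-polarized second photon remain useful, and their probability cannot exceed 2/7 (Methods).

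## Bell nonlocality without fair sampling

The states (1) give $S=2\sqrt2$, but a test on the atom–photon pair at small $\eta$ relies on fair sampling. This assumption is avoided by entangling two atoms through a Bell measurement on their photons [16]. The settings are chosen after the photon clicks and the atomic checks, and every heralded trial is counted.

A cascade adds a known obstacle [17]: the second photon reveals when the first was emitted. For instantaneous excitation to $F''=4$, the two-photon visibility is
$$V=\frac{\Gamma_1}{\Gamma_1+\Gamma_2}\approx0.23.$$
Shortening the lower lifetime to 1.4 ns with a cavity would reduce this to 0.015.

The atom can herald against this error too. At a time $t_g$ after excitation, apply a fast $\Delta m=0$ Raman pulse that moves $|2,\pm1\rangle$ to $|1,\pm1\rangle$. An atom that completed its cascade before $t_g$ now fails the check (4). Accept only telecom photons emitted before $t_g$.

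**Theorem 3.** *For instantaneous excitation and gate pulses, the accepted telecom photon occupies one fixed temporal mode. The gate multiplies the yield by*
$$p(t_g)=\frac{\Gamma_1}{\Gamma_2-\Gamma_1}\left(e^{-\Gamma_1t_g}-e^{-\Gamma_2t_g}\right).\tag{6}$$
*A linear-optical Bell measurement on photons from two identical nodes heralds an exact atom–atom Bell state, with $S=2\sqrt2$. It succeeds with probability $\tfrac12(\eta Yp)^2$ per attempt.*

The maximum of Eq. (6) is $p\approx0.175$, at $t_g\approx46$ ns. For $Y=2/7$ and an assumed $\eta=0.05$, the success probability is $3\times10^{-6}$.

The gate pulse must be much shorter than 26 ns, whereas the Raman pulses of Ref. [4] last 70 ns. A conventional coincidence window needs no fast pulse but leaves some error. A 15 ns window keeps 15% of the coincidences and gives $S\approx2.52$, again without fair sampling (Methods).

## Conclusion and Discussion

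The rubidium C-band cascade can produce exact spin–photon Bell states with no cavity and no detection of its second photon. The optimal free-space yield from $F''=4$ is 2/7, and the same atomic check makes maximal event-ready nonlocality possible.

These are theoretical results, and the measured record of Ref. [4] stands until they are implemented. To set experimental targets, suppose that a fraction $\epsilon$ of accepted events is in an arbitrary state. Suppose the rest is a Bell state with its coherence reduced by a factor $\mu$. The latter has correlations $1$ and $\mu$ along two orthogonal axes, and hence a CHSH value $2\sqrt{1+\mu^2}$. By linearity,
$$\mathcal F\ge(1-\epsilon)\frac{1+\mu}2,\qquad S\ge2(1-\epsilon)\sqrt{1+\mu^2}-2\sqrt2\,\epsilon.\tag{7}$$
For example, $\epsilon\le0.02$ and $\mu\ge0.95$ guarantee $\mathcal F\ge0.955$ and $S\ge2.64$, before errors in the final measurement.

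The main contributions to $\epsilon$ are faulty preparation, misalignment, re-excitation, missed bright atoms and dark counts. Dark counts matter more than in Ref. [4], since no second photon supplies a narrow coincidence gate.

The qubit must also survive the probes. Free-space fluorescence takes tens of microseconds or more, so the 107 μs coherence time of Ref. [4] would call for a spin echo. State-selective ionization is an alternative. It has reached about 98% efficiency within 1 μs [18], and it would destroy only rejected atoms.

The protocol does not improve $\eta$, and a two-node experiment would need much better collection than the $\eta\sim10^{-3}$ of Ref. [4]. It does remove the need for mirrors close to the atom, which are an obstacle to combining this telecom interface with Rydberg gates.

**Data availability.** No experimental or simulated data were generated.

## Methods

### Symmetry of the accepted state (Theorem 1)

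Let $d_q$ be the spherical components of the dipole operator, and let $a_q$ stand for the modes of reservoir $q$. Let $N_\pm$ count all photons with $q=\pm1$, including those in the fiber. The lasers couple only to $d_0$, so the full Hamiltonian conserves
$$M=F_z+N_+-N_-.$$

The reflection $R:y\mapsto-y$ commutes with the atomic Hamiltonian, including its hyperfine part. It acts as
$$d_0\mapsto d_0,\qquad d_{\pm1}\mapsto-d_{\mp1},\qquad|2,m\rangle\mapsto(-1)^m|2,-m\rangle.$$
Extend it to the field by $a_0\mapsto a_0$ and $a_{\pm1}\mapsto-a_{\mp1}$. Since the two $\sigma$ reservoirs are identical, $R$ is conserved.

Both initial states have $R=+1$. The state $|g_0\rangle$ has $M=0$, and $|g_2\rangle$ has components $M=\pm2$.

Project the final state onto the accepted events specified in the theorem. This projection commutes with $M$ and $R$. The atom has $m=\pm1$ and the fiber photon has $q=\pm1$, so $m+q$ is even. One additional $\sigma$ photon would make $M$ odd, so there is none.

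Thus $m=-q$ for $k=0$, and $m=q$ for $k=2$. The projected vector is
$$|{\uparrow},\sigma_\mp\rangle|\phi_\uparrow\rangle+|{\downarrow},\sigma_\pm\rangle|\phi_\downarrow\rangle,$$
with upper signs for $k=0$. The vectors $|\phi\rangle$ describe the temporal mode of the fiber photon and all $\pi$ photons.

The reflection acts trivially on these vectors. It exchanges the two spin–polarization kets, and the two minus signs cancel. Hence $R=+1$ implies $|\phi_\uparrow\rangle=|\phi_\downarrow\rangle$, and the state factorizes as claimed. ∎

### Branching ratios and state preparation

The level $F''=4$ decays only to $F'=3$, which decays only to $F=2$. The squared Clebsch–Gordan coefficient for emitting $\sigma_\pm$ from sublevel $m$ of $F''=4$ is $(4\pm m)(3\pm m)/56$. For emitting $\pi$ from sublevel $m'$ of $F'=3$ it is $(9-m'^2)/15$.

The probability of a $\sigma$ photon followed by a $\pi$ photon is therefore
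$$Q_m=\sum_\pm\frac{(4\pm m)(3\pm m)}{56}\,\frac{9-(m\mp1)^2}{15}=\frac{(16-m^2)(6+m^2)}{420}.\tag{8}$$
For $|m|=0,1,2,3,4$ this equals $8/35,\ 1/4,\ 2/7,\ 1/4,\ 0$. The corresponding operator commutes with $F_z$, so superpositions give weighted averages of these values. This proves Eq. (2).

To prepare $|g_2\rangle$, one can start from $|2,1\rangle+|2,-1\rangle$, which Ref. [4] prepares by Raman transfer. This state transforms as the polynomial $yz$. Rotations by $\pi/2$ about $y$ and $\pi/4$ about $z$ turn it into $x^2-y^2$, which is $|g_2\rangle$.

### Pulses for the atomic check

Let $\omega$ be the ground-state Larmor frequency, equal to $2\pi\times119$ kHz at 170 mG. In the rotating frame, the pair $\{|2,m\rangle,|1,m\rangle\}$ has
$$H_m/\hbar=m\omega Z+\tfrac12\Omega_mX,\qquad\Omega_m=\tfrac12\Omega_0\sqrt{4-m^2},$$
where $X$ and $Z$ are Pauli matrices. The states $|2,\pm2\rangle$ are uncoupled.

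Choose $\Omega_{\pm1}=2\omega$. Drive for a time $\pi/(2\sqrt2\,\omega)$, and then for the same time with the sign of the drive reversed. For $m=0$ the two pulses cancel. For $m=\pm1$ they give
$$\left(-i\frac{\pm Z-X}{\sqrt2}\right)\left(-i\frac{\pm Z+X}{\sqrt2}\right)=\mp ZX,$$
which is the required exchange.

An amplitude error common to both pulses preserves the cancellation at $m=0$. For $m=1$, write the first pulse as $\begin{pmatrix}u&v\\v&u^*\end{pmatrix}$. The second has $v\to-v$, so the transfer amplitude is $v(u^*-u)$. Changing the sign of $m$ conjugates $u$ and only reverses this amplitude. For an atom in $F=2$, such an error therefore lowers the acceptance without distorting the qubit.

For the third pulse choose $\Omega_0=4\omega/\sqrt{13}$ and duration $\pi/\Omega_0$. This exchanges the two $m=0$ states. The $m=\pm1$ pairs have generalized Rabi frequency $(4\omega^2+3\Omega_0^2/4)^{1/2}=2\Omega_0$, so both return with the same sign. Projecting onto $F=1$ after the pulse pair and again after the third pulse gives Eq. (4).

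### Upper bounds (Theorem 2)

We may give a purification of the initial state to the node, so take that state to be a pure state $|\psi\rangle$. Free-space decay rates do not depend on $m$. The temporal wave function of the photons therefore factors out, and arrival times carry no information about the remaining state
$$|\Xi\rangle=\sum_{a,b\in\{x,y,z\}}T_{ab}|\psi\rangle\otimes|a\rangle_1|b\rangle_2.$$
Here $a$ and $b$ label the orthogonal dipole modes of the two photons.

The map $|\psi\rangle\mapsto|\Xi\rangle$ is a rotation-covariant isometry from spin 4 into $2\otimes1\otimes1$. Total spin 4 requires the photons to couple to spin 2, which is symmetric under their exchange. Hence
$$T_{ab}=T_{ba}.\tag{9}$$

The fiber selects $a\in\{x,y\}$. Tracing out photon 2 leaves the unnormalized state $\eta(\rho_\pi+\rho_\sigma)$.

- The part $\rho_\pi$ comes from $b=z$. It has rank one, and $\operatorname{tr}\rho_\pi\le2/7$ by Eq. (8).
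- The part $\rho_\sigma$ comes from $b\in\{x,y\}$. By Eq. (9), it is the marginal of a vector that is invariant under exchange of two photonic qubits. Operations at the node preserve this invariance.

**(a)** Let $Y_\pi\le2/7$ and $Y_\sigma$ be the accepted weights of the two parts, so that $Y=Y_\pi+Y_\sigma$.

Let $\Pi_j$ project onto the target Bell state of the output qubit and photon $j$. Since $\Pi_1\Pi_2\Pi_1=\Pi_1/4$, we have
$$\|\Pi_1+\Pi_2\|\le1+\|\Pi_1\Pi_2\|=3/2.$$
The two projectors have equal expectations on the symmetric part, so its fidelity is at most 3/4. Thus $Y\mathcal F\le Y_\pi+\tfrac34Y_\sigma$, which gives the first inequality in Eq. (5).

For the second we use the argument of Ref. [13]. On the symmetric part, the correlations are unchanged if one photonic setting is measured on photon 1 and the other on photon 2. Both outcomes $\beta_0,\beta_1=\pm1$ then exist together. For either pair of values, and node observables $A_0,A_1$ of norm at most one,
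$$\|A_0(\beta_0+\beta_1)+A_1(\beta_0-\beta_1)\|\le2.$$
Applying Tsirelson's bound to the other part gives $YS\le2\sqrt2\,Y_\pi+2Y_\sigma$, as required.

**(b)** Each accepted branch has a product Kraus operator $K\otimes G$ and must output a Bell state. Suppose it does not annihilate $\rho_\sigma$. Then the image of $\rho_\sigma$ is itself proportional to that Bell state. So $G$ is injective on the photonic qubit, and $K\rho_\sigma K^\dagger$ is pure and entangled.

Purity means that the node is uncorrelated with photon 2. By exchange symmetry it is then uncorrelated with photon 1, a contradiction. All accepted weight therefore comes from $\rho_\pi$.

**(c)** We use the following theorem [14, Sec. 2]. If $\rho=\lambda\rho_1+(1-\lambda)\rho_2$, with $\rho_1$ degradable and $\rho_2$ antidegradable, then the one-way distillable entanglement of $\rho$ is at most $\lambda$ times the coherent information of $\rho_1$.

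After normalization, $\rho_\pi$ is pure and hence degradable. Its coherent information is at most one bit, because the receiver holds a qubit. The normalized $\rho_\sigma$ is antidegradable, because its purifying system, photon 2, has the same joint state with the node as photon 1. The rate per excitation is thus at most $\eta\operatorname{tr}\rho_\pi\le2\eta/7$.

Theorem 1 and Eq. (2) show that $|g_2\rangle$ attains all the bounds. ∎

### Time gate and coincidence window (Theorem 3)

The Wigner–Weisskopf amplitude for emitting the telecom photon at time $t$ and the second photon at time $s$ is
$$f(t,s)=\sqrt{\Gamma_1\Gamma_2}\;e^{(\Gamma_2-\Gamma_1)t/2}\,e^{-\Gamma_2s/2},\qquad0<t<s.\tag{10}$$
The only correlation between the times is the constraint $t<s$.

The gate preserves $m$, so events ending at even $m$ are still rejected. Events ending at odd $m$ with $s<t_g$ are moved to $F=1$ and annihilated by Eq. (4). The accepted region is therefore $t<t_g<s$.

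On this region the constraint is automatic and $f$ factorizes. Integrating $|f|^2$ over it gives Eq. (6). Each node then supplies a Bell pair whose photon occupies the same pure temporal mode. A beam splitter followed by polarization-resolving detectors identifies two of the four equally likely photonic Bell states. Each of these outcomes leaves the atoms in a Bell state. ∎

Without the gate, tracing over $s$ gives the temporal density matrix
$$J(t,t')=\Gamma_1e^{-\Gamma_1(t+t')/2}e^{-\Gamma_2|t-t'|/2}.$$
Clicks of opposite circular polarization at $t$ and $t'$ herald a dephased Bell state with coherence
$$\frac{J(t,t')^2}{J(t,t)J(t',t')}=e^{-\Gamma_2|t-t'|}.$$
The separation $|t-t'|$ is exponentially distributed with rate $\Gamma_1$. A window $|t-t'|<w$ keeps a fraction $1-e^{-\Gamma_1w}$ and gives
$$V(w)=\frac{\Gamma_1}{\Gamma_1+\Gamma_2}\,\frac{1-e^{-(\Gamma_1+\Gamma_2)w}}{1-e^{-\Gamma_1w}},\qquad S=2\sqrt{1+V(w)^2}.$$
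At $w=15$ ns, $V\approx0.77$ and $S\approx2.52$.

### Magnetic field and re-excitation

The levels $F=2$, $F'=3$ and $F''=4$ have Landé factors $1/2$, $2/3$ and $3/4$. Call their Larmor frequencies $\omega$, $\omega'$ and $\omega''$. For instantaneous excitation of $|g_k\rangle$, the relative phase of the two branches at a later time $t_f$ is
$$2\omega t_f+2(k\omega''-\omega)\,t+2(\omega'-\omega)(s-t).$$

The first two terms are known from the clock and the telecom detection time, so they can be compensated. The unknown delay $s-t$ is exponentially distributed with rate $\Gamma_2$. Averaging over it gives a coherence of magnitude $(1+x^2)^{-1/2}$, where $x=\mu_BB/(3\hbar\Gamma_2)$. At $B=170$ mG, $x=0.013$ and the infidelity is $4\times10^{-5}$.

Events outside Theorem 1 require an additional spontaneous emission during the excitation pulse. We give only leading-order estimates for these. With equal single-photon Rabi frequencies and detuning $\Delta$, scattering from $5P_{3/2}$ has probability about $\pi\Gamma_2/(2\Delta)$. This is 1% at $\Delta=2\pi\times1$ GHz. A cascade is completed within a square $\pi$ pulse of length $\tau$ with probability about $(1/4-1/\pi^2)\Gamma_1\Gamma_2\tau^2$. This is 0.4% at $\tau=8.3$ ns. Only part of either population is re-excited and accepted.

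### Photon heralding in a degenerate cavity

Uphoff *et al.* [5] noted that the second polarization mode of a heralding cavity distorts the heralded state. We evaluate this effect for the levels of Ref. [4]. We assume a cavity along $x$ with two degenerate modes, eliminate it adiabatically, and accept all herald times. Such a cavity breaks the axial symmetry used in Theorem 1, and it would have to be detuned during emission in our protocol.

The normalized lowering operators from $F'=3$ satisfy $L_a^\dagger L_a=(9-F_a^2)/15$. Enhancing the $y$ and $z$ components gives the decay operator
$$\hat\Gamma=\Gamma_2+P\Gamma_2\frac{18-F_y^2-F_z^2}{15}=\frac{P\Gamma_2}{15}\left(c+F_x^2\right),\qquad c=6+\frac{15}{P}.$$
The qubit has mean $F_x^2=11/2$. Matching its initial decay rate to $(1.4\ \mathrm{ns})^{-1}$ gives $P\approx23$ and $c\approx6.65$.

Consider the symmetric and antisymmetric combinations of $m=\pm1$. The first has weights $15/16$ and $1/16$ on $F_x^2=9$ and $1$. The second has weights $5/8$ and $3/8$ on $F_x^2=4$ and $0$. Each mixes only with the corresponding combination of $m=\pm3$, which $L_z$ annihilates.

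In rescaled time $\theta$, their $\pi$-emission amplitudes are therefore proportional to
$$h_+=\tfrac{15}{16}e^{-(c+9)\theta/2}+\tfrac1{16}e^{-(c+1)\theta/2},\qquad h_-=\tfrac58e^{-(c+4)\theta/2}+\tfrac38e^{-c\theta/2}.$$
The integrals $I_{ij}=\int_0^\infty h_ih_j\,d\theta$ are $I_{++}=0.0667$, $I_{--}=0.1120$ and $I_{+-}=0.0836$. The heralded fidelity is
$$\mathcal F=\frac12+\frac{I_{+-}}{I_{++}+I_{--}}=0.968.$$
It tends to 0.964 as $P\to\infty$, so within this model a stronger degenerate cavity does not remove the error.
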